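\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\Pf{\operatorname{Pf}}
\newcommand\perm{\operatorname{perm}}
\newcommand\Hf{\operatorname{Hf}}
\newcommand\LHf{\operatorname{LHf}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\E{\mathbb{E}}
\newcommand\pr[1]{\langle #1\rangle}

\title{The Limits of Borchardt's Identity:\\
A Dichotomy for Permanents and Hafnians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K(x,y)$ be a rational function with algebraic coefficients, in any
number of variables. We show that the evaluation of
$$
\perm\bigl(K(x_i,y_j)\bigr)_{1\le i,j\le n}
\quad\text{or, for symmetric $K$, of}\quad
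\Hf\bigl(K(x_i,x_j)\bigr)_{1\le i,j\le 2n}
$$
is either possible in polynomial time or \#P-hard, and we list the kernels
of the first kind. Apart from kernels of finite rank, they all come from
Borchardt's identity, its Pfaffian--Hafnian analogue, and the
boson--fermion correspondence.
\end{abstract}

\section{Introduction}

Erasing the signs in a determinant or a Pfaffian gives a permanent or a
Hafnian, and by Valiant's theorem \cite{V} these are \#P-hard to compute.
A few structured matrices escape this difficulty. The oldest example is due
to Borchardt \cite{B}:
\begin{equation}
\perm\left(\frac1{x_i+y_j}\right)
=\det\left(\frac1{(x_i+y_j)^2}\right)\Big/\det\left(\frac1{x_i+y_j}\right).
\label{borchardt}
\end{equation}
Carlitz and Levine \cite{CL} showed that $x_i+y_j$ may be replaced here by
the entries of any matrix of rank two. Ishikawa, Kawamuko and Okada
\cite{IKO} found the analogue
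\begin{equation}
\Hf\left(\frac1{x_i+x_j}\right)
=\Pf\left(\frac{x_i-x_j}{(x_i+x_j)^2}\right)\Big/
 \Pf\left(\frac{x_i-x_j}{x_i+x_j}\right),
\label{iko}
\end{equation}
and asked which other Hafnians can be evaluated in this way. A third
identity is familiar from the boson--fermion correspondence (see
\cite{DMS}):
\begin{equation}
\Hf\left(\frac1{(x_i-x_j)^2}\right)=\Pf\left(\frac1{x_i-x_j}\right)^2.
\label{bf}
\end{equation}

Permanents and Hafnians of bounded rank can be computed in polynomial time
(\cite{Ba}, \cite{BGQ}), and Anwar \cite{A} recently proved the same for the
permanent of a Cauchy kernel plus a polynomial of fixed degree. In the other
direction, Chavez et al.\ \cite{CAAM} note that the rank two evaluation
seems not to extend to higher rank, and hypothesize that no family of
permanents with $5n$ or more parameters is tractable. Hardness results for
some Cauchy-like permanents in positive characteristic are reported in
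\cite{KCD}.

Here we settle the question for all rational kernels, allowing not only
quotients of determinants or Pfaffians but any efficient method. Fix $d$
and a rational function $K(x,y)$ of $x,y\in\mathbb{C}^d$ with algebraic
coefficients. Let $\perm[K]$ be the problem of computing
$\perm(K(x_i,y_j))$ exactly, given points of $\Q^d$ at which the entries are
defined. For symmetric $K$ define $\Hf[K]$ in the same way; diagonal entries
play no role in a Hafnian. We say that $K$ has \emph{finite rank} if it is a
finite sum of products $f(x)g(y)$. Hardness refers to polynomial-time Turing
reductions.

\begin{theorem}\label{thm-perm}
The problem $\perm[K]$ is solvable in polynomial time if $K$ has finite rank
or
\begin{equation}
K(x,y)=f(x)g(y)\,\frac{P(u(x),v(y))}{u(x)+v(y)}.
\label{formB}
\end{equation}
For every other $K$ it is \#P-hard.
\end{theorem}

\begin{theorem}\label{thm-haf}
Let $K$ be symmetric. The problem $\Hf[K]$ is solvable in polynomial time if
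\begin{align}
K(x,y)&=f(x)f(y)\,\frac{P(u(x),u(y))}{u(x)+u(y)}
\qquad\text{or}\label{formI}\\
K(x,y)&=f(x)f(y)\,\frac{P(u(x),u(y))}{(u(x)-u(y))^2}
 +\sum_{k=1}^m g_k(x)g_k(y).\label{formJ}
\end{align}
For every other $K$ it is \#P-hard.
\end{theorem}

In these formulas $f,g,g_k,u,v$ are rational functions over $\Qb$, with $u$
and $v$ non-constant. The polynomial $P$ may be zero, and is symmetric in
Theorem~\ref{thm-haf}.

For example, $\perm(1/(x_i+y_j)^2)$ and $\Hf(1/(x_i+x_j)^2)$ are \#P-hard,
so the Carlitz--Levine theorem has no efficient counterpart in rank three
unless $\mathrm{FP}=\#\mathrm{P}$. The boundary is delicate: the permanent
of $1/(x^2+y)+x^2$ is easy, while that of $1/(x^2+y)+x$ is hard.

In counting dichotomies such as \cite{CCL}, the weights are fixed and the
input is a graph. Here the graph is complete and only the points can be
chosen, so our reductions work by letting points collide. Besides Valiant's
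interpolation method, they borrow Wick's formula and the Fock space of a free
boson from conformal field theory \cite{DMS}, as algebraic bookkeeping.
Section~2 gives the algorithms and Section~3 the basic hard problems.
Section~4 completes the proof for $d=1$, and Section~5 for all $d$.

\section{Algorithms}

Throughout, $F$ is a number field depending only on $K$, which we enlarge
finitely many times. Polynomials are written densely. We regard a permanent
as a Hafnian whose points lie in two copies of the space, the kernel being
zero on each copy.

Every quantity that we compute is a rational function of the input, of
polynomially bounded degree. It has a known denominator, which is a product
of polynomials in one or two of the input points.

\begin{lemma}\label{interp}
Suppose that such a quantity can be evaluated at the rational inputs where
its denominator is nonzero. Then, for fixed $k$, it can be evaluated with
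polynomial overhead at the inputs from $F(z_1,\dots,z_k)$ where its
denominator is nonzero. This remains true for $F=\Q(\omega)$, where $\omega$
is a root of unity whose order is given in unary.
\end{lemma}

\begin{proof}
Replace a primitive element of $F$ in the input by a new variable $z_0$.
After clearing denominators we have a polynomial in $z_0,\dots,z_k$ of
polynomial degree. It is determined by its values at those points of a
polynomially large integer grid where no denominator vanishes. Interpolate,
and substitute the primitive element for $z_0$.
\end{proof}

Thus we may take limits and extract coefficients in a bounded number of
auxiliary variables. We may also assume that the input is generic, for
instance that the points are distinct. To do so, choose generic small integer
points $x_i^*$ one at a time, evaluate at $x_i+\varepsilon(x_i^*-x_i)$, and
put $\varepsilon=0$. We use these remarks without further comment.

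For a symmetric matrix $M$ with principal submatrices $M_S$, put
$$
\LHf(M;c)=\sum_S\Hf(M_S)\prod_{i\notin S}c_i .
$$
Hafnians and Pfaffians of odd order are zero. For a vector $\xi$ of
variables, a rectangular matrix $b$ and a symmetric matrix $Q$, expansion
into matchings gives
\begin{equation}
\Hf(M+bQb^{T})=
\exp\Bigl(\tfrac12\sum_{k,l}Q_{kl}\partial_{\xi_k}\partial_{\xi_l}\Bigr)
\LHf(M;b\xi)\Big|_{\xi=0}.
\label{wick}
\end{equation}
If $\xi$ has bounded length, the polynomial $\LHf(M;b\xi)$ has polynomial
size. Taking $M=0$ gives the known algorithm for kernels of finite rank.

\begin{lemma}\label{easy1}
The kernels (\ref{formB}) and (\ref{formI}) give problems solvable in
polynomial time.
\end{lemma}

\begin{proof}
Let $\kappa$ be the kernel $1/(u+v)$, on one line for Hafnians and between
two lines for permanents. Its Hafnians are computable by (\ref{borchardt})
and (\ref{iko}), even with repeated points.

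It suffices to treat $P(u,v)/(u+v)$, which has finite rank if $P(u,-u)=0$.
Otherwise write $P(u,-u)=h(u)\tilde h(-u)$ with polynomials $h,\tilde h$.
In the symmetric case $P(u,-u)$ is even, and we can take $\tilde h=h$. Then
$$
\frac{P(u,v)}{u+v}=h(u)\tilde h(v)
\left(\frac1{u+v}+\frac{P_1(u,v)}{h(u)\tilde h(v)}\right)
$$
with a polynomial $P_1$. Move the roots of $h$ and $\tilde h$ by distinct
positive multiples of $\varepsilon$. Then multiply these polynomials by
factors $1+\varepsilon u,\ 1+2\varepsilon u,\dots$ until their degrees exceed
that of $P_1$, treating $h$ and $\tilde h$ identically in the symmetric case.
By partial fractions, the kernel in parentheses is the limit as
$\varepsilon\to0$ of a kernel
$$
\kappa(u,v)+\sum_{k,l}Q_{kl}\,\kappa(u,z_k)\kappa(v,z_l),
$$
with a bounded number of points $z_k\in F(\varepsilon)$.

By (\ref{wick}) we need only $\LHf(M;b\xi)$ for $M_{ij}=\kappa(u_i,u_j)$ and
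$b_{ik}=\kappa(u_i,z_k)$. For a multi-index $m$, let $H_m$ be the Hafnian of
$\kappa$ at the points $u_i$ together with $m_k$ copies of each $z_k$. Then
$$
\sum_m H_m\frac{\xi^m}{m!}
=\exp\Bigl(\tfrac12\sum_{k,l}\kappa(z_k,z_l)\xi_k\xi_l\Bigr)\LHf(M;b\xi),
$$
and only the polynomially many terms with $|m|\le2n$ are required.
\end{proof}

\begin{lemma}\label{easy2}
The kernels (\ref{formJ}) give problems solvable in polynomial time.
\end{lemma}

\begin{proof}
For $i\ne j$ put
$$
A_{ij}=\frac1{u_i-u_j},\qquad B_{ij}=\frac{P(u_i,u_j)}{u_i-u_j},\qquad
M_{ij}=A_{ij}B_{ij}.
$$
By (\ref{wick}) it suffices to compute $\LHf(M;c)$ for arbitrary $c$. The sum
$$
G(c)=\sum_S\Pf(A_S)\Pf(B_S)\prod_{i\notin S}c_i
$$
is a single Pfaffian. Its indices are $1,1',2,2',\dots$, and its nonzero
entries above the diagonal are $A_{ij}$, $-B_{ij}$, $c_i$ in positions
$(i,j)$, $(i',j')$, $(i,i')$. Define
$$
\Delta(S)=\sum_{T\subseteq S}\Hf(-M_T)\Pf(A_{S\setminus T})\Pf(B_{S\setminus T}).
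$$
Since $\sum_{T\subseteq S}\Hf(M_T)\Hf(-M_{S\setminus T})=0$ for
$S\ne\emptyset$, we have
\begin{equation}
G(c)=\sum_S\Delta(S)\LHf(M_{S^c};c).
\label{conv}
\end{equation}

Now $\Delta(S)$ is a symmetric function $\Delta_m$ of the $m=|S|$ variables
$u_i$, $i\in S$. Its double pole at $u_i=u_j$ cancels, because the terms with
$i,j\in T$ and those with $i,j\notin T$ contribute
$\mp M_{ij}\Delta(S\setminus\{i,j\})$ to leading order. A simple pole is
excluded by symmetry. Hence $\Delta_m$ is a polynomial, of degree at most
$D-2$ in each variable, where $D=\deg P$. (For $P=1$ this proves (\ref{bf}).)

Let $\eta(u)=\sum_{k=0}^D\eta_ku^k$. Let $\mathcal D_m$ be the operator
obtained from $\Delta_m/m!$ by replacing each monomial
$u_1^{k_1}\cdots u_m^{k_m}$ by
$\partial_{\eta_{k_1}}\cdots\partial_{\eta_{k_m}}$, and put
$\mathcal D=1+\mathcal D_1+\mathcal D_2+\cdots$. Then (\ref{conv}) gives
\begin{equation}
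G\bigl(c+\eta(u)\bigr)=\mathcal D\,\LHf\bigl(M;c+\eta(u)\bigr).
\label{Dop}
\end{equation}
The operator $\mathcal D$ is an invertible power series in $D+1$ commuting
derivatives. So, once $\mathcal D_1,\dots,\mathcal D_m$ are stored, we can
compute $\LHf$ for at most $m$ points in polynomial time.

It remains to find $\mathcal D_m$ from $\mathcal D_1,\dots,\mathcal D_{m-1}$.
One expansion along the first point reduces $\LHf$ for $m$ points to $m$
smaller instances. Then (\ref{Dop}) at $c=\eta=0$ has
$\Delta_m(u_1,\dots,u_m)$ as its only unknown term. By taking limits we get
the values of $\Delta_m$ at all multisets from $\{0,\dots,D\}$. There are
polynomially many of these, and they determine $\Delta_m$. The defining
formula shows that they have polynomial bit length.
\end{proof}

\section{Hard kernels}

It is convenient to write matrix entries as values $\pr{A_i,A_j}$ of a
symmetric bilinear pairing between symbols, which we call \emph{fields}. We
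put $\E[A_1\cdots A_m]=\Hf(\pr{A_i,A_j})$ and extend $\E$ linearly to
polynomials in the fields.

\begin{lemma}\label{ising}
Fix $r\ge1$. Let $\pr{\beta(x),\gamma(y)}=(x-y)^{-r}$ and
$\pr{\beta,\beta}=\pr{\gamma,\gamma}=0$. It is \#P-hard to compute either of
\begin{gather}
\E\Bigl[\prod_i\bigl(\beta(x_i)^2-a_i^2\bigr)
 \prod_j\bigl(\gamma(y_j)^2-b_j^2\bigr)\Bigr],\label{even}\\
\E\Bigl[\prod_i\bigl(\beta(x_i)+a_i\bigr)\prod_j\gamma(y_j)\Bigr]
\label{rect}
\end{gather}
from rational $x_i,y_j,a_i,b_j$. The two index sets may have different sizes.
\end{lemma}

\begin{proof}
For distinct points, a factor $\gamma(y)+b$ is the limit under $\E$ of
$\gamma(y)\bigl(1+b\varepsilon^r\beta(y+\varepsilon)\bigr)$. So (\ref{even})
reduces to (\ref{rect}), and we assume an oracle for (\ref{even}).

We first show that it computes
$\E[\prod_iF_i(\beta(x_i))\prod_jG_j(\gamma(y_j))]$ for any even polynomials
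$F_i,G_j$. We may take them monic. Replace each of them, say $G$ of degree
$2m$, by
$$
(1-z)\prod_{k=1}^m(X^2-k^2)+zG(X)=\prod_{k=1}^m\bigl(X^2-a_k(z)^2\bigr),
\qquad a_k(z)\in k+z\Q[[z]].
$$
The resulting value is a polynomial in $z$ whose degree is at most the number
of polynomials. It can therefore be found from truncations of the series
$a_k(z)$, and then we put $z=1$.

Now take a graph on $\{1,\dots,n\}$ with edge set $\mathcal E$. For
$\sigma\in\{\pm1\}^n$ put $\ell_\sigma(x)=\sum_j\sigma_j(x-j)^{-r}$. Then
\begin{equation}
\E\Bigl[\prod_iF_i(\beta(x_i))\prod_{j=1}^n2\cosh\gamma(j)\Bigr]
=\sum_\sigma\prod_iF_i(\ell_\sigma(x_i)),
\label{spins}
\end{equation}
where $\cosh$ may be truncated at degree $\sum_i\deg F_i$. Let $S$ be an even
polynomial with $S(X)=X-1+O((X-1)^n)$, obtained by truncating the expansion
of $\sqrt{X^2}-1$ in powers of $X^2-1$. Since
$h^r\ell_\sigma(i+h)=\sigma_i+O(h^r)$, we have
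$$
h^{-r}S\bigl(h^r\ell_\sigma(i+h)\bigr)
=\sum_{m=0}^{n-2}\binom{-r}{m}h^m\sum_{j\ne i}
 \frac{\sigma_i\sigma_j}{(i-j)^{r+m}}+O(h^{n-1}).
$$
Put $h=\varepsilon,2\varepsilon,\dots,(n-1)\varepsilon$. Inverting one
Vandermonde matrix in these values and another in the numbers $1/(i-j)$, we
find $w_{ik}\in\Q[\varepsilon^{-1}]$, independent of $\sigma$, such that
$$
\sum_{i,k}w_{ik}\,S\bigl((k\varepsilon)^r\ell_\sigma(i+k\varepsilon)\bigr)
=\sum_{\{i,j\}\in\mathcal E}\sigma_i\sigma_j+O(\varepsilon).
$$
Apply (\ref{spins}) at the points $i+k\varepsilon$, with the even polynomials
$\exp\bigl(s\,w_{ik}S((k\varepsilon)^rX)\bigr)$ truncated modulo
$s^{|\mathcal E|+1}$. The coefficients of the powers of $s$, at
$\varepsilon=0$, give
$$
\sum_\sigma\Bigl(\sum_{\{i,j\}\in\mathcal E}\sigma_i\sigma_j\Bigr)^m
\qquad(0\le m\le|\mathcal E|).
$$
These moments determine the number of cuts of each size, and counting maximum
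cuts is \#P-hard \cite{JS}.
\end{proof}

This argument repeats points, so it does not apply to a kernel with a pole on
the diagonal. For the rest of the section fix an even $r\ge4$ and let
$\pr{\phi(x),\phi(y)}=(x-y)^{-r}$.

\begin{lemma}\label{rings}
With an oracle for $\Hf[(x-y)^{-r}]$, we can compute the Hafnian of any list
of fields $\phi(z)$ and $\alpha\phi^{(k)}(z)+\alpha'\phi^{(k+1)}(z)$ at
distinct rational points, in time polynomial in $k$ and the input size. Here
$k$ is common to the list, while $\alpha,\alpha'$ may vary.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_n$ be the points carrying fields of the second kind. Take
variables $a_0,a_1,\dots$, give $a_j$ the weight $j+r/2$, and put
$$
a(s)=\sum_{j\ge0}a_js^j,\qquad b_j=\binom{r+j-1}{j},\qquad
Y(t)=a(t)+\sum_{j\ge0}b_jt^{-r-j}\frac{\partial}{\partial a_j}.
$$
For a finite set $S$ of polynomials divisible by a variable $\delta$, let
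$$
v(S)=\sum_\mu\ \prod_{\{s,s'\}\in\mu}(s-s')^{-r}\prod_{s\text{ unmatched}}a(s),
$$
where $\mu$ runs over the partial matchings of $S$. If each $z_i$ is replaced
by the cluster of points $z_i+S_i$, the oracle returns
$H(v(S_1),\dots,v(S_n))$, where $H$ is the following multilinear form. To
evaluate $H$ on monomials, read $a_j$ in the $i$th argument as
$\phi^{(j)}(z_i)/j!$, adjoin the fields of the first kind, and sum over the
perfect matchings with no edge inside an argument.

Define an operator $V(T)$ in the same way as $v(T)$, with $Y(t)$ in place of
$a(t)$ and with all derivatives written on the right. Since
$(t-s)^{-r}=\sum_jb_js^jt^{-r-j}$, we have $v(S\cup T)=V(T)v(S)$ whenever all
elements of $T$ have smaller order in $\delta$ than all elements of $S$.

Let $\omega$ be a primitive $N$th root of unity. Consider a ring of $N$ close
pairs and its normalized operator:
$$
T_\rho=\{\rho\omega^l,\ \rho\omega^l(1+\varepsilon):0\le l<N\},\qquad
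U(\rho)=\prod_l(\varepsilon\rho\omega^l)^r\cdot V(T_\rho).
$$
The coefficient of $t^e$ in $t^{r/2}Y(t)$ raises the weight by $e$. Hence
$U(\rho)=\sum_e\rho^eU_e$, where $U_e$ raises the weight by $e$ and is a power
series in $\varepsilon$. As $U(\omega\rho)=U(\rho)$, we have $U_e=0$ unless
$N$ divides $e$. Each close pair that is not an edge of $\mu$ costs a factor
$\varepsilon^r$, so
\begin{equation}
U_0=1+2N\varepsilon^r\sum_jb_ja_j\frac{\partial}{\partial a_j}
 +O(\varepsilon^{r+1}).
\label{U0}
\end{equation}

Take integers $0\le M<R$, nonzero rationals $\xi_i$, and
$S_i=\{\xi_i\delta^R\}\cup T_\delta\cup\dots\cup T_{\delta^M}$. Up to a known
factor,
$$
v(S_i)=U(\delta)U(\delta^2)\cdots U(\delta^M)\,a(\xi_i\delta^R).
$$
A term that passes through the weights $w_0,w_1,\dots,w_M\ge0$ as the
operators are applied has order $(R-M)w_0+w_1+\dots+w_M-Rr/2$ in $\delta$.
These weights are congruent modulo $N$. Unless they are all equal, the order
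is therefore at least $N-Rr/2$. So, if $N>R(W+r/2)$, the coefficient of
$\delta^{RW}$ in the normalized Hafnian is
$$
\sum_{j_1+\dots+j_n=W}\xi_1^{j_1}\cdots\xi_n^{j_n}\,
H(U_0^Ma_{j_1},\dots,U_0^Ma_{j_n}).
$$
Keep $R$ and $N$ fixed. By (\ref{U0}), the coefficient of $\varepsilon^{rm}$
here is a polynomial in $M$ of degree at most $m$. Its coefficient of $M^m$ is
$(2N)^m/m!$ times
$$
\sum_{j_1+\dots+j_n=W}(b_{j_1}+\dots+b_{j_n})^m\,
\xi_1^{j_1}\cdots\xi_n^{j_n}\,H(a_{j_1},\dots,a_{j_n}).
$$
The integers $b_{j_1}+\dots+b_{j_n}$ are at most $nb_W$, which is polynomial
in $n$ and $W$. Choose $R=nb_W+1$. Interpolating in $M$, and then solving a
Vandermonde system with $0\le m<R$, we isolate the terms for which
$b_{j_1}+\dots+b_{j_n}$ is minimal.

Because $r>2$, the sequence $b_j$ is strictly convex. For $nk\le W\le nk+n$
the minimal terms are thus exactly those with all $j_i\in\{k,k+1\}$. Summing
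over these $W$ and dividing by $\prod_i\xi_i^k$ gives
$H(a_k+\xi_1a_{k+1},\dots,a_k+\xi_na_{k+1})$, as required.
\end{proof}

\begin{lemma}\label{scalar}
For even $r\ge4$, the problem $\Hf[(x-y)^{-r}]$ is \#P-hard.
\end{lemma}

\begin{proof}
We compute $\Hf(M)$ for a symmetric $0$--$1$ matrix $M$ of even order $n$. Put
$$
s_j=\delta^{n-j},\qquad \phi_{ij}=\phi(i+s_j),\qquad
L_i^0=\sum_j\phi_{ij}\qquad(1\le i\le n,\ 1\le j\le n-1).
$$

We first encode $M$ in linear combinations of the $\phi_{ij}$. For fixed $i$,
the determinant of $(\pr{\phi_{ij},L_l^0})_{j,\,l\ne i}$ is
$\prod_{j<j'}(s_{j'}-s_j)$ times a unit of $\Q[[\delta]]$. Indeed, the
Wronskian of the functions $(i-l+s)^{-r}$ at $s=0$ is a nonzero multiple of a
Vandermonde determinant. So the order of this determinant is at most $e=n^3$.
Hence there are combinations $E_{il}$ of the $\phi_{ij}$, with coefficients in
$\delta^e\Q[[\delta]]$, such that $\pr{E_{il},L^0_{l}}=\delta^{2e}$ and
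$\pr{E_{il},L^0_{l'}}=0$ for $l'\ne i,l$. For
$L_i=L_i^0+z\sum_{l>i}m_{il}E_{il}$ we get
$$
\pr{L_i,L_l}=\pr{L_i^0,L_l^0}+z\delta^{2e}\bigl(m_{il}+zQ_{il}(m)\bigr)
\qquad(i<l),
$$
where the $Q_{il}$ are quadratic forms over $\Q[[\delta]]$. Solve $m+zQ(m)=M$
in power series, one power of $z$ at a time. Then the coefficient of $z^{n/2}$
in $\E[L_1\cdots L_n]$ is $\delta^{en}\Hf(M)$. After truncation modulo
$z^{n/2+1}$ and $\delta^{en+1}$ we have $L_i=\sum_jc_{ij}\phi_{ij}$, with
polynomials $c_{ij}\equiv1\pmod z$ of polynomial size.

It remains to simulate the sums $L_i$. Use all the fields $c_{ij}\phi_{ij}$,
together with the connectors
$$
C_{ij}=s_j^{k+r}\bigl(\alpha_{ij}\phi^{(k)}+\alpha'_{ij}s_j\phi^{(k+1)}\bigr)(i+2s_j)
\qquad(2\le j\le n-1).
$$
The pairing of $C_{ij}$ with $\phi(i+2s_j-\rho s_j)$ is a nonzero constant
times $\rho^{-r-k}(\alpha_{ij}-(r+k)\alpha'_{ij}/\rho)$. Here $\rho=1$ for
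$\phi_{ij}$, and $\rho=2+O(\delta)$ for $\phi_{il}$ with $l<j$. Therefore the
equations
$$
\pr{C_{ij},c_{ij}\phi_{ij}}=1,\qquad
\Bigl\langle C_{ij},\sum_{l<j}c_{il}\phi_{il}\Bigr\rangle=1
$$
determine rational functions $\alpha_{ij},\alpha_{ij}'$ that are regular at
$\delta=z=0$.

The pairing of $C_{ij}$ with any field other than $\phi_{i1},\dots,\phi_{ij}$
is $O(\delta^k)$. All pairings are $O(\delta^{-rn})$, and a perfect matching
has at most $n^2$ edges. So, up to an error $O(\delta^{k-rn^3})$, only those
matchings contribute in which every $C_{ij}$ is matched to some $\phi_{il}$
with $l\le j$.

In such a matching, $C_{i2},\dots,C_{ij}$ leave exactly one of
$\phi_{i1},\dots,\phi_{ij}$ free. By induction on $j$ and the two equations
above, the weighted sum of the free fields is $\sum_{l\le j}c_{il}\phi_{il}$.
The whole Hafnian is therefore $\E[L_1\cdots L_n]+O(\delta^{k-rn^3})$. Take
$k=en+rn^3+1$ and apply Lemma~\ref{rings}.
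\end{proof}

\section{Proof}

We now prove the hardness assertions of both theorems for $d=1$. Let
$\Phi(x,y)$ be the product of the distinct irreducible factors of the
denominator of $K$ that involve both $x$ and $y$. If $\Phi=1$, then $K$ has
finite rank, so we assume $\Phi\ne1$.

Let $\Omega$ be an algebraic closure of $\Qb(t)$. We define a graph $\Gamma$
whose vertices are the non-constant elements of $\Omega$, taken in two copies
in the case of permanents. Vertices $p,q$ are adjacent if $\Phi(p,q)=0$. The
\emph{order} of this edge is the order of the corresponding pole of $K$.
Either no vertex has a loop, or all vertices have loops of the same order,
which is even because $K$ is symmetric.

Each argument below uses finitely many elements of $\Omega$. We expand them at
a common place of the function field that they generate with $t$, and shift
$t$ so that this place lies over $0$. For all but finitely many places the
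following hold. The vertices in question become series $p(t)\in F[[t]]$ with
$p'(0)\ne0$, and the other nonzero functions in question become units.
Moreover
$$
\pr{\phi_p(x),\phi_q(y)}:=K(p(x),q(y))
$$
is a unit of $F[[x,y]]$ times $(x-y)^{-r}$ if $pq$ is an edge of order $r$,
and is \emph{regular}, that is, lies in $F[[x,y]]$, otherwise. This is because
$(p(0),q(0))$ is a general point of a polar curve in the first case, and lies
off the polar set in the second. We also allow the field $\phi_z$ for a
constant $z$ whose pairings are all regular.

In this section a field is a finite linear combination of the $\phi_p$ and
their derivatives, with algebraic power series as coefficients. It may depend
on an input parameter in $F[\delta^{\pm1}]$. A set of fields is
\emph{available} if the oracle for $K$ lets us compute
$\E[A_1(t_1)\cdots A_m(t_m)]$ modulo $\delta^N$, for fields $A_i$ in the set
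and distinct $t_i\in\delta F[\delta]$, in time polynomial in $N$ and the input
size.

The fields $\phi_p$ are available. Indeed, the denominators of the entries
have polynomially bounded order in $\delta$, so we may truncate the series
$p(t_i)$ at a polynomial order and use Lemma~\ref{interp}. Multiplying a field
by a scalar function preserves availability. Further fields come from
collisions of three points.

\begin{lemma}\label{triple}
Let $B_1,B_2,B_3$ be available fields, evaluated at distinct points
$t+O(\varepsilon)$ that depend polynomially on $\varepsilon$. Suppose that
$$
L:=\pr{B_2,B_3}B_1+\pr{B_1,B_3}B_2+\pr{B_1,B_2}B_3
=\varepsilon^{-m}\bigl(A(t)+O(\varepsilon)\bigr)
$$
with $m>0$. Then $A$ can be added to the available set.
\end{lemma}

\begin{proof}
Replace each occurrence of $A(t_i)$ by $\varepsilon^mB_1B_2B_3$. The matchings
with an edge inside this triple replace it by $\varepsilon^mL$. Those without
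such an edge carry the factor $\varepsilon^m$, since pairings between
different clusters have no pole at $\varepsilon=0$. Finally put
$\varepsilon=\delta^C$. Each power of $\varepsilon$ is accompanied by a pole
in $\delta$ of polynomially bounded order, so a polynomially large $C$ gives
the required precision.
\end{proof}

We nest this construction only a bounded number of times.

\begin{lemma}\label{monomer}
Suppose that the fields $A+aB$ $(a\in\delta^{-1}\Q)$, $C$ and $\phi_z$ are
available. Suppose that $\pr{A(x),C(y)}$ is a unit times $(x-y)^{-r}$ with
$r\ge1$, that $\pr{B,C}$ has a pole of order less than $r$, and that all other
pairings among $A,B,C,\phi_z$ are regular. If $\mu=\pr{B(0),\phi_z}\ne0$, then
the problem for $K$ is \#P-hard.
\end{lemma}

\begin{proof}
Given an instance of (\ref{rect}), take the fields
$$
(\delta A+a_iB)(\delta^2x_i),\qquad \delta^{2r-1}C(\delta^2y_j),
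$$
and $m$ copies of $\phi_z$. Let $\delta\to0$. A field of the second kind then
pairs only with fields of the first kind, with value a nonzero constant times
$(x_i-y_j)^{-r}$. Let $k\ge0$ be the number of fields of the first kind left
over. The limit is (\ref{rect}), multiplied by a known nonzero factor and by
$h_m=\E[B(0)^k\phi_z^m]$.

The series $\sum_mh_ms^m/m!$ equals $\exp(\pr{\phi_z,\phi_z}s^2/2)$ times a
polynomial of degree $k$ with leading coefficient $\mu^k$. So $h_m\ne0$ for
some $m\le k$, and Lemma~\ref{ising} applies.
\end{proof}

\begin{lemma}\label{power}
For $r\ge2$, the problem $\perm[(x-y)^{-r}]$ is \#P-hard.
\end{lemma}

\begin{proof}
The fields $\beta,\gamma$ of Lemma~\ref{ising} are available. Let
$\theta=\theta_0(1+a\varepsilon)$, where $\theta_0^r=-1$. The triple
$\beta(t+\varepsilon)$, $\beta(t+\theta\varepsilon)$, $\gamma(t)$ gives
$$
L=\frac{\beta(t+\varepsilon)+\theta^r\beta(t+\theta\varepsilon)}
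 {(\theta\varepsilon)^r}
=\varepsilon^{1-r}\bigl((\theta_0-1)\beta'(t)+ra\beta(t)+O(\varepsilon)\bigr).
$$
Apply Lemma~\ref{triple}, and then Lemma~\ref{monomer} with exponent $r+1$,
taking $A=(\theta_0-1)\beta'$, $B=r\beta$, $C=\gamma$ and $\phi_z=\gamma(1)$.
\end{proof}

\begin{lemma}\label{simple}
Suppose that $\Gamma$ has no loops and that all its edges have order one. Then
the problem for $K$ is \#P-hard, unless $K(p,\cdot)$ and $K(q,\cdot)$ are
proportional over $\Omega$ whenever $p$ and $q$ have a common neighbor.
\end{lemma}

\begin{proof}
Suppose first that $\Gamma$ contains a triangle $p_1,p_2,p_3$. The pairings of
the fields $\delta\phi_{p_a}(\delta^2x)$ tend to $c_{ab}/(x-y)$, where
$(c_{ab})$ is skew-symmetric with nonzero entries off the diagonal. Write
$c_{ab}=\det(v_a,v_b)$ with vectors $v_a$ in a plane, and identify the
limiting fields with these vectors. The vectors $w_1=c_{23}v_1$,
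$w_2=c_{31}v_2$, $w_3=c_{12}v_3$ are pairwise independent and have sum zero.
Place $v_1,v_2,v_3$ at points with differences
$(x_2-x_3,\,x_3-x_1,\,x_1-x_2)=\varepsilon(\tau,1,-1-\tau)$. As in
Lemma~\ref{triple}, the limit $\varepsilon\to0$ produces a multiple of
$$
w(\tau)=(1+2\tau)w_1+\tau(2+\tau)w_2 .
$$
Rescale the pairing so that $\det(w_1,w_2)=1$, and put $\beta=w_1$,
$\gamma=w_2$. The product of $\beta$ at $x$ and $w(a^2\eta/2)$ at $x+\eta$
tends under $\E$ to $\beta(x)^2-a^2$ as $\eta\to0$. Exchanging the roles of
$w_1$ and $w_2$ gives $\gamma(y)^2-b^2$. Thus we can compute (\ref{even}) with
$r=1$, and the problem is hard.

Now suppose that there are no triangles. Let $p,q$ have a common neighbor $o$,
with $K(p,\cdot)$ and $K(q,\cdot)$ not proportional. Let $C=\phi_o$, and let
$A,\tilde A$ be the multiples of $\phi_p,\phi_q$ whose pairings with $C$ have
singular part $1/(x-y)$. For $a\ne0$ in $\delta^{-1}\Q$, the triple
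$A(t+(1-a)\varepsilon)$, $\tilde A(t+a\varepsilon)$, $C(t)$ makes
$(1-a)A+a\tilde A$ available. The field $B=\tilde A-A$ pairs regularly with
$C$. By non-proportionality, $\pr{B(t),\phi_z}\ne0$ for a general constant
$z$. Choosing the place after $z$, we can apply Lemma~\ref{monomer} with
$r=1$.
\end{proof}

Call a field $A$ \emph{normalized} if $\pr{A(x),A(y)}-(x-y)^{-2}$ is regular.
If $\pr{A,A}$ has a double pole whose leading coefficient is a unit, then $A$
becomes normalized after division by a square root of that coefficient. The
reason is that a symmetric series vanishing on $x=y$ is divisible by
$(x-y)^2$.

\begin{lemma}\label{double}
Let $A,B$ be available and normalized, with
$$
\pr{A(x),B(y)}=\frac{c(y)}{(x-y)^2}+\frac{e(y)}{x-y}+\text{regular}.
$$
If $c\ne0$, then $B+\mu cA$ is available for each fixed $\mu\in\Qb$. The
problem for $K$ is \#P-hard unless $e=0$ and $c\in\{0,1,-1\}$.
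\end{lemma}

\begin{proof}
If $c\ne0$, the triple $A(t+\tau\varepsilon)$, $A(t+\varepsilon)$, $B(t)$
gives $B+\mu cA$ with $\mu=(\tau-1)^2(1+\tau^{-2})$. Every value of $\mu$
arises from some $\tau\ne0,1$. If $c=0$ and $e\ne0$, the triple
$A(t+\varepsilon)$, $A(t+\varepsilon^2/\mu)$, $B(t)$ gives $B+\mu eA$ for
$\mu\ne0$.

Suppose that $(c,e)\ne(0,0)$ and $c^2\ne1$. We then have two available fields
$B+\lambda_\pm(t)A$, where $\lambda_\pm(0)$ are the roots of
$\lambda^2+2c(0)\lambda+1$. Evaluate them at points $\delta x$ and multiply by
$\delta$. As $\delta\to0$, their self-pairings tend to zero and their mutual
pairing tends to $(2-2c(0)^2)/(x-y)^2$. So the problem is hard by
Lemma~\ref{power}.

There remains the case $c=\pm1$, $e\ne0$, and we may take $c=1$. The field
$\psi=B-A$ has regular self-pairing, and $\pr{A(x),\psi(y)}$ has singular part
$e(y)/(x-y)$. Let $\omega$ be a primitive cube root of unity, and take the
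triple $(A+\omega^l\psi)(t+\varepsilon\omega^l)$, $l=0,1,2$. We find
$$
L=\sum_l\Bigl(-\frac{\omega^{-2l}}{3\varepsilon^2}-\frac e\varepsilon+O(1)\Bigr)
(A+\omega^l\psi)(t+\varepsilon\omega^l)
=-\frac{\psi'+3eA}{\varepsilon}+O(1).
$$
So $\chi=\psi'+3eA$ is available. The pairings $\pr{A,\chi}$ and
$\pr{\chi,\chi}$ have double poles with leading coefficients $4e$ and $15e^2$.
After normalization, the pair $A,\chi$ has $c^2=16/15$, and the previous case
applies.
\end{proof}

\begin{lemma}\label{luroth}
Suppose that any two vertices of $\Gamma$ with a common neighbor have the same
neighbors. Then, for suitable rational functions $u$ and $v$, adjacency is
given by $u(p)+v(q)=0$ in the case of permanents. For Hafnians it is given by
$u(p)=u(q)$ if there are loops, and by $u(p)+u(q)=0$ if there are none.
\end{lemma}

\begin{proof}
Regard $\Phi(x,y)$ as a polynomial in $y$. By L\"uroth's theorem, the ratios
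of its coefficients generate a field $\Qb(u(x))$. Thus $u(p)=u(p')$ if and
only if $p$ and $p'$ have the same neighbors. Define $v(y)$ likewise, taking
$v=u$ in the symmetric case.

By hypothesis, each of $u(p)$ and $v(q)$ determines the other when $p$ and $q$
are adjacent. So $v(q)=\iota(u(p))$ for a M\"obius map $\iota$. Conversely, if
this equation holds, then $q$ has the same neighbors as some neighbor of $p$,
and hence is adjacent to $p$. For permanents, replace $v$ by
$-\iota^{-1}(v)$. For Hafnians $\iota^2$ is the identity, so $\iota$ is the
identity or is conjugate to $u\mapsto-u$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-perm} and \ref{thm-haf} for $d=1$]
Suppose that the problem for $K$ is not \#P-hard. Consider the limits of the
fields $\delta^r\phi_p(\delta^2x)$. By Lemma~\ref{scalar} there is no loop of
order $r\ge4$. By Lemma~\ref{power} there is no edge whose order $r\ge2$
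exceeds that of the loops. Two cases remain.

\emph{Case 1: there are no loops, and all edges have order one.}
By Lemma~\ref{simple}, vertices with a common neighbor have proportional rows
$K(p,\cdot)$, and so they have the same neighbors. Take $u,v$ from
Lemma~\ref{luroth}, with $v=u$ for Hafnians. For a general constant $z$ put
$f(x)=K(x,z)$ and $g(y)=K(z,y)$. Then $K(x,y)/(f(x)g(y))$ is constant on the
general fibers of $u$ in $x$, and of $v$ in $y$. It is therefore a rational
function of $u(x)$ and $v(y)$. Its denominator is $u+v$ times factors in one
variable, which we absorb into $f$ and $g$. This gives (\ref{formB}) or
(\ref{formI}).

\emph{Case 2: the loops have order two, and all edges have order at most two.}
Choose $g_p\in\Omega$ so that $A_p=\phi_p/g_p$ is normalized. By
Lemma~\ref{double}, the singular part of $\pr{A_p,A_q}$ is $s_{pq}/(x-y)^2$
with $s_{pq}\in\{0,\pm1\}$. If $p$ and $q$ are adjacent, then
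$(2A_p+s_{pq}A_q)/3$ is available and normalized. Applying the lemma to this
field and any $A_o$ gives $(2s_{po}+s_{pq}s_{qo})/3\in\{0,\pm1\}$, which forces
$s_{po}=s_{pq}s_{qo}$.

So the components of $\Gamma$ are cliques, and they are the fibers of a
rational function $u$ by Lemma~\ref{luroth}. On the clique $\{p:u(p)=t\}$ we
can choose the signs of the $g_p$ so that
\begin{equation}
K(p(x),q(y))=\frac{g_p(x)g_q(y)}{(x-y)^2}+\text{regular}.
\label{local}
\end{equation}
The product $g_pg_q$ is the value at $(p,q)$ of the rational function
$R=(u(x)-u(y))^2K(x,y)$. An automorphism of $\Omega$ over $\Qb(t)$ therefore
permutes the $g_p$ as it permutes the $p$, up to a common sign. This sign is
the character of $\sqrt{w(t)}$ for some polynomial $w$. Hence
$g_p=\sqrt{w(t)}\,f(p)$ with $f\in\Qb(x)$. Put
\begin{equation}
K_1(x,y)=f(x)f(y)\,\frac{w(u(x))+w(u(y))}{2\,(u(x)-u(y))^2}.
\label{K1}
\end{equation}
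Since $(\sqrt{w(x)}-\sqrt{w(y)})^2/(x-y)^2$ is regular, $K_1$ also satisfies
(\ref{local}). So $K-K_1$ has no pole on $u(x)=u(y)$. It is symmetric and of
finite rank, which gives (\ref{formJ}).
\end{proof}

\section{Generalization}

We pass to several variables by restricting $K$ to curves. By a \emph{curve}
we mean a polynomial map $\pi:\mathbb{C}\to\mathbb{C}^d$ over $\Qb$ for which
$K_\pi(s,t)=K(\pi(s),\pi(t))$ is defined. For permanents we use one such map
for each argument.

\begin{proof}[Proof of Theorems \ref{thm-perm} and \ref{thm-haf} for $d\ge2$]
The algorithms of Section~2 apply for every $d$. The problem for $K_\pi$
reduces to the problem for $K$. So we assume that every $K_\pi$ has one of the
listed forms, and show that $K$ does.

Define $\Phi$ as before, assume $\Phi\ne1$, and let $Z=\{\Phi=0\}$. The
corresponding set $Z_\pi$ for $K_\pi$ is mapped into $Z$ by $\pi\times\pi$.
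If it is not empty, it has an equation $u_\pi(s)=v_\pi(t)$. Hence
\begin{equation}
(s,t),\ (s',t),\ (s,t')\in Z_\pi\quad\Longrightarrow\quad(s',t')\in Z_\pi.
\label{rectangle}
\end{equation}

Call $(p,q)\in Z$ \emph{good} if $K$ is a unit times a negative power of
$\Phi$ near $(p,q)$, and the gradients of $\Phi$ in $x$ and in $y$ are both
nonzero there. The good pairs form a dense open subset of $Z$. By Hermite
interpolation there is a curve through any finite set of algebraic points,
with prescribed tangents. For general tangents, every good pair among these
points lies on $Z_\pi$, with unchanged order of the pole.

Let $N(p)=\{q:(p,q)\in Z\}$. For general $p$, the polynomial $\Phi(p,\cdot)$
is squarefree and the good pairs are dense in $\{p\}\times N(p)$. Take a
general $q$, and general points $p,p'$ on any components of
$\{\Phi(\cdot,q)=0\}$. By (\ref{rectangle}) we have $N(p)=N(p')$. So the
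ratios of the coefficients of $\Phi(x,\cdot)$ are constant on these
hypersurfaces, and generate a field of transcendence degree one. Such a
subfield of $\Qb(x)$ has the form $\Qb(u)$, by the extended L\"uroth theorem
\cite[Chapter~1]{S}. The proof of Lemma~\ref{luroth} now applies to general
points. It shows that, away from hypersurfaces defined by $x$ alone or by $y$
alone, $Z$ is given by $u(x)+v(y)=0$ (with $v=u$ for Hafnians) or by
$u(x)=u(y)$.

In the first case we use curves for which $K_\pi$ has no diagonal pole; for
Hafnians this is ensured by passing through a general point. If such a curve
contains a good pair, then $K_\pi$ has the form (\ref{formB}) or
(\ref{formI}). Hence $K$ has simple poles along $Z$. Taking the curve through
$p,p',q$ as above and through two general points $y,y'$, we also get
$$
K(p,y)K(p',y')=K(p,y')K(p',y).
$$
The same holds with the arguments exchanged, and Case~1 of Section~4 finishes
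the proof.

In the second case take four general points $p_1,\dots,p_4$ on any chosen
components of a general fiber of $u$. The pairs $(p_a,p_b)$ with $a\ne b$ are
good. On a curve through these points with general tangents, $u\circ\pi$ is a
local coordinate at each $p_a$. In these coordinates $Z_\pi$ is locally
contained in $\{x=y\}$. By (\ref{rectangle}), $(p_a,p_a)$ lies on $Z_\pi$. So
$Z_\pi$ contains the diagonal, and $K_\pi$ has the form (\ref{formJ}). Near
$(p_a,p_b)$, its singular part along $x=y$ is therefore that of
$g_a(x)g_b(y)/(x-y)^2$ for some algebraic functions $g_a$.

It follows that $K$ has double poles along $Z$, and that
$R=(u(x)-u(y))^2K$ satisfies
$$
R(p_1,p_3)R(p_2,p_4)=R(p_1,p_4)R(p_2,p_3).
$$
Since $R$ is symmetric, $R=g(x)g(y)$ on the fiber $u=t$ over $\Omega$, with a
rational function $g$ that is unique up to sign. The Galois argument of
Case~2 gives $g=\sqrt{w(u)}\,f$ with $f\in\Qb(x)$. Define $K_1$ by (\ref{K1}).
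On each of our curves the $g_a$ agree with $\sqrt{w(u)}\,f$ up to a common
sign, so $K-K_1$ has no pole at $(p_1,p_2)$. This is a general point of an
arbitrary component of $Z$. Hence $K-K_1$ has finite rank.
\end{proof}

We return to the theorem of Carlitz and Levine, and record some other
instances.

\begin{corollary}
The following are \#P-hard to compute:
\begin{enumerate}
\item $\perm(1/a_{ij})$ for rational matrices $(a_{ij})$ of rank at most
three, and $\Hf(1/a_{ij})$ for symmetric ones;
\item the Loewner permanent $\perm\bigl((a_i-b_j)/(x_i-y_j)\bigr)$;
\item $\Hf\bigl(1/|x_i-x_j|^2\bigr)$ for points of $\Q^d$, for each $d\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take the kernel $1/(x+y)^2$, which has a double pole and no pole on
the diagonal. For (2), note that two general rows of (\ref{formB}) with the
same poles are proportional, which fails here. In (3) the poles are simple,
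which excludes (\ref{formJ}), and the polar set contains the diagonal, which
excludes (\ref{formI}).
\end{proof}

The matrices arising from (\ref{formB}) depend only on the $4n$ numbers
$f(x_i)$, $u(x_i)$, $g(y_j)$, $v(y_j)$. Thus, if
$\mathrm{FP}\ne\#\mathrm{P}$, the hypothesis of \cite{CAAM} holds for all
rational kernels that are not of finite rank.

Our reductions use exact values at exponentially close points, and they say
nothing about approximation to a fixed relative error. They also use
characteristic zero. We leave open the corresponding classification in
positive characteristic, and for kernels on curves of positive genus.

\begin{thebibliography}{99}

\bibitem{A}
M.~F.~Anwar,
Closed formulas for the permanents of structured matrices,
{\tt arXiv:2611.17812}.

\bibitem{Ba}
A.~I.~Barvinok,
Two algorithmic results for the traveling salesman problem,
Math. Oper. Res. {\bf 21} (1996), 65--84.

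\bibitem{BGQ}
A.~Bj\"orklund, B.~Gupt and N.~Quesada,
A faster hafnian formula for complex matrices and its benchmarking on a
supercomputer,
ACM J. Exp. Algorithmics {\bf 24} (2019).

\bibitem{B}
C.~W.~Borchardt,
Bestimmung der symmetrischen Verbindungen vermittelst ihrer erzeugenden
Funktion,
J. Reine Angew. Math. {\bf 53}, 193--198.

\bibitem{CCL}
J.-Y.~Cai, X.~Chen and P.~Lu,
Graph homomorphisms with complex values: a dichotomy theorem,
SIAM J. Comput. {\bf 42} (2013), 924--1029.

\bibitem{CL}
L.~Carlitz and J.~Levine,
An identity of Cayley,
Amer. Math. Monthly {\bf 67} (1960), 571--573.

\bibitem{CAAM}
A.~A.~Chavez, A.~P.~Adam, P.~W.~Ayers and R.~A.~Miranda-Quintana,
Inductive proof of Borchardt's theorem,
{\tt arXiv:2309.05886}.

\bibitem{DMS}
P.~Di~Francesco, P.~Mathieu and D.~S\'en\'echal,
Conformal Field Theory, Springer, 1997.

\bibitem{IKO}
M.~Ishikawa, H.~Kawamuko and S.~Okada,
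A Pfaffian--Hafnian analogue of Borchardt's identity,
{\tt arXiv:math/0408364}.

\bibitem{JS}
M.~Jerrum and A.~Sinclair,
Polynomial-time approximation algorithms for the Ising model,
SIAM J. Comput. {\bf 22} (1993), 1087--1116.

\bibitem{KCD}
A.~Knezevic, G.~Cohen and M.~Domanskaya,
Some facts on permanents in finite characteristics,
{\tt arXiv:1710.01783}.

\bibitem{S}
A.~Schinzel,
Polynomials with Special Regard to Reducibility,
Cambridge University Press, 2000.

\bibitem{V}
L.~G.~Valiant,
The complexity of computing the permanent,
Theoret. Comput. Sci. {\bf 8} (1979), 189--201.

\end{thebibliography}
\end{document}
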